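\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\f}{{\cal F}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cW}{{\cal W}}
\newcommand{\Sch}{{\rm Sch}}
\newcommand{\Sm}{{\rm Sm}}
\newcommand{\et}{{\rm et}}
\newcommand{\eh}{{\rm eh}}
\newcommand{\ar}{{\rm ar}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\proof}{\noindent{\it Proof. }}
\newcommand{\proofend}{\hfill$\Box$\medskip}
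\newcommand{\rem}{\noindent{\it Remark. }}

\title{Arithmetic cohomology and special values of $\zeta$-functions
without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geisser deduced finite generation of arithmetic cohomology, and a formula
for the special values of the $\zeta$-function of every variety over a
finite field, from the conjectures of Tate and Beilinson together with a
strong form of resolution of singularities. We show that resolution can be
replaced by uniformization of henselian valuation rings. This local
condition holds in dimension $d$ if the characteristic exceeds $(d+2)\,d!$.
In that range the conjectures of Tate and Beilinson alone imply Geisser's
conjectures, including the power of $p$ in the special value.
\end{abstract}

\section{Introduction}
In \cite{G}, Geisser attached to a separated scheme $X$ of finite type over
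a finite field $\F_q$ of characteristic $p$ the arithmetic cohomology groups
$H^i_c(X_\ar,\Z(n))$. They combine Lichtenbaum's Weil-etale topology with
the eh-topology, which is generated by etale covers and abstract blow-ups.
He proposed the following two conjectures.

\medskip
\noindent{\bf Conjecture L(X,n)}\;{\it The groups $H^i_c(X_\ar,\Z(n))$ are
finitely generated.}

\medskip
\noindent{\bf Conjecture Z(X,n)}\;{\it The alternating sum of the ranks of
these groups is zero, the order $\rho_n$ of $\zeta(X,s)$ at $s=n$ is
$\sum_i(-1)^i i\cdot\rk H^i_c(X_\ar,\Z(n))$, and for $s\to n$,
\begin{equation}\label{value}
\zeta(X,s)\sim\pm(1-q^{n-s})^{\rho_n}\cdot
\chi(H^*_c(X_\ar,\Z(n)),e)\cdot q^{\chi(n)}.
\end{equation}}

Here $\chi(H^*,e)$ is the alternating product of the orders of the
cohomology groups of cup product with a generator $e$ of
$H^1((\F_q)_\ar,\Z)$, and
$$\chi(n)=\sum_{0\le i\le n,\ j}(-1)^{i+j}(n-i)\dim H^j_c(X_\eh,\Omega^i).$$

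For smooth and projective $X$, the Weil-etale versions of both statements
follow from Tate's conjecture on the poles of $\zeta(X,s)$ and Beilinson's
conjecture that rational and numerical equivalence agree up to torsion
\cite{Gweil}. To reach arbitrary $X$ of dimension $d$, Geisser assumes a
condition $R(d)$: resolutions exist, and every modification of a smooth
variety is dominated by a sequence of blow-ups in smooth centers. The
condition is needed in \cite{G} even to know that $\chi(n)$ is finite. Away
from $p$, alterations are a substitute for it \cite{Kelly}, but they lose
the information at $p$. We replace $R(d)$ by a local condition.

\begin{definition}
Condition $U(d)$ holds in characteristic $p$ if the following is true. Let
$K/\bar\F_p$ be finitely generated of transcendence degree at most $d$, and
let $V$ be a valuation ring of $K$ with residue field $\bar\F_p$. Then every
finite subset of the henselization $V^h$ lies in a smooth
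$\bar\F_p$-subalgebra of $V^h$.
\end{definition}

\begin{theorem}\label{main}
Assume that $p>(d+2)\,d!$, or more generally that $U(d)$ holds. Let $X$ be
separated, of finite type over $\F_q$, and of dimension at most $d$, and let
$n\in\Z$.

a) The groups $H^j_c(X_\eh,\Omega^i)$ and $H^j_c(X_\eh,\Z/m(n))$, $m\ge1$,
are finite, and vanish for almost all $j$.

b) Assume $L(Y,n)$ for all smooth and projective $Y$ of dimension at most
$d$. Then $L(X,n)$ and $Z(X,n)$ hold, and
$H^i_c(X_\ar,\Z(n))\otimes\Z_l$ is the $l$-adic cohomology of $X$ with
compact support for every $l\ne p$.

c) In particular, the conclusions of b) follow from the conjectures of Tate
and Beilinson.
\end{theorem}

One would like to have the theorem with no hypothesis on $p$. We fall short
of this: we do not prove $U(d)$ for $d\ge4$ and $p\le(d+2)\,d!$.

The devissage of \cite{G} needs smooth and projective models, and $U(d)$
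does not directly provide any. We use instead that there are modifications
$X'\to X$ which factor, etale locally on $X'$, through smooth schemes. A
composition of sufficiently many of them kills the difference between two
cohomology theories which agree on smooth schemes. The necessary agreement
on smooth schemes is the following

\begin{theorem}\label{descent}
Under $U(d)$, etale and eh-cohomology with coefficients in $\Omega^i$, and
with coefficients in $\Z(n)$, agree on smooth schemes of dimension at most
$d$.
\end{theorem}

The essential input is the theorem of Elmanto and Morrow \cite{EM}, who
prove the corresponding statement for logarithmic differentials
unconditionally. The case of $\Z(n)$ is essentially theirs. We recover
$\Omega^i$ from products with the affine line and with a supersingular
elliptic curve.

The proof of $U(d)$ in large characteristic combines two classical methods:
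Albanese's iterated projections, as used by Artin and Abhyankar
\cite{Abh}, and Jung's method. Perry and Schreieder \cite{PS} have recently
obtained resolution of singularities in large characteristic, also starting
from Jung's method and arranging tameness in advance. We do not use their
result, and we claim no priority for uniformization in large characteristic;
Section 2 is included to make the paper self-contained. Our contribution is
the passage from the local condition to Theorem \ref{main}. The computation
of the power of $p$ follows Milne \cite{Milne} and Milne--Ramachandran
\cite{MR}. Under resolution hypotheses, cdh-sheafified de Rham-Witt
cohomology was compared with rigid cohomology by Ertl, Shiho and Sprang
\cite{ESS}.

\section{Local uniformization}
In this section $k$ is algebraically closed of characteristic $p$, the field
$K$ is finitely generated of transcendence degree $d$ over $k$, and
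$V\supset k$ is a valuation ring of $K$ with residue field $k$ and valuation
$v$, of any rank. A {\it chart} is a local subring of $V^h$, dominated by
$V^h$, which is the henselization of a smooth $d$-dimensional variety at a
closed point.

\begin{theorem}\label{LU}
Let $p>(d+2)\,d!$. Then every finite set $\Sigma\subset V^h-\{0\}$ lies in a
chart in which each element of $\Sigma$ is a unit times a monomial in a
fixed regular system of parameters. In particular, $U(d)$ holds.
\end{theorem}

We first bound the singularities at the center of $V$. This step works in
every characteristic.

\begin{proposition}\label{albanese}
Let $d\ge2$, let $\Sigma\subset V-\{0\}$ be finite, and put $c=(d+2)\,d!$.
There are a chart $A_0=k[t_1,\dots,t_d]^h_{(t)}$, a normal ring $B$ with
$A_0\subseteq B\subseteq V^h$ and $\Sigma\subset B$, and a reduced element
$\delta\in A_0$, such that:

i) $B$ is finite over $A_0$ of degree at most $c$, and $\delta$ has order at
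most $c$.

ii) $B[1/\delta]$ is etale over $A_0$, and the elements of $\Sigma$ are
units in $B[1/\delta]$.
\end{proposition}

\proof
Choose a normal projective model $X$ of $K$ such that the elements of
$\Sigma$ are regular at the center of $V$. Choose a smooth dense open
$U\subset X$ on which they are units.

{\it Step 1: three invariants of a linear system.}
Let $W\subset K$ be a finite dimensional $k$-vector space whose ratios
generate $K$, and let $X_W\subset\P(W)$ be the corresponding model. For a
divisorial valuation $E$ of $K$, let $\deg_WE$ be the degree of the
push-forward of $E$ to $\P(W)$ if $E$ is a divisor on the normalization of
$X_W$, and $0$ otherwise. We write $v_E$ for the order of a function or of a
$d$-form along $E$, and also for its minimum on a vector space of such. Let
$J(W)\subset\Omega^d_K$ be spanned by the forms
$$J(f_0,\dots,f_d)=\sum_j(-1)^jf_j\,
df_0\wedge\dots\wedge\widehat{df_j}\wedge\dots\wedge df_d,\qquad f_j\in W.$$
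Besides $\deg X_W$, we consider
$$\beta(W)=\sum_{E\ \text{not a divisor of}\ U}\deg_WE,\qquad
\pi(W)=\sum_E\big(v_E(\omega)-v_E(J(W))\big)\deg_WE.$$
Here $\omega$ is any non-zero $d$-form. The choice is irrelevant because
principal divisors have degree zero, and taking $\omega\in J(W)$ shows that
$\pi(W)\ge0$.

{\it Step 2: projection from the center.}
Let $x\in X_W$ be the center of $V$. It corresponds to the hyperplane
$W'\subset W$ of elements whose value is not minimal. Assume that the ratios
of $W'$ still generate $K$. Let $m$ be the multiplicity of $X_W$ at $x$. If
$\deg_WE>0$, let $m(E)$ be the multiplicity at $x$ of the push-forward of
$E$. Call $E$ exceptional if $\deg_WE=0$ and $\deg_{W'}E>0$. The blow-up of
$x$ maps birationally onto $X_{W'}$. Hence the exceptional $E$ lie over $x$
on the normalized blow-up, and $a_E=v_E(W')-v_E(W)\ge1$ for them. By
\cite[\S4.3, \S4.4]{Fulton},
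$$\deg X_{W'}=\deg X_W-m,\qquad
\sum_{E\ \text{exceptional}}a_E\deg_{W'}E=m,$$
and $\deg_{W'}E=\deg_WE-m(E)$ whenever $\deg_WE>0$.

Now take $\omega=J(f_0,\dots,f_d)$ for general $f_j\in W$. Then
$v_E(\omega)=v_E(J(W))$ for all exceptional $E$. Summing over those $E$ with
$\deg_WE>0$, put
$$b=\sum_{E\ \text{not a divisor of}\ U}m(E),\qquad
\mu=\sum_E\big(v_E(\omega)-v_E(J(W))\big)m(E).$$
The formulas above give $\beta(W')\le\beta(W)-b+m$. For $g\in W$ and
$g_j\in W'$ we have the identity
$$g\,J(g_0,\dots,g_d)=\sum_j(-1)^jg_j\,J(g,g_0,\dots,\widehat{g_j},\dots,g_d).$$
It shows that $v_E(J(W'))\ge v_E(J(W))+a_E$ for exceptional $E$. For the
other $E$ we have $v_E(J(W'))\ge v_E(J(W))$. Computing $\pi(W')$ with the
same $\omega$, we get $\pi(W')\le\pi(W)-\mu-m$. So the non-negative integer
$\Phi(W)=\deg X_W+\beta(W)+\pi(W)$ satisfies
\begin{equation}\label{drop}
\Phi(W')\le\Phi(W)-(m+b+\mu).
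\end{equation}

{\it Step 3: averaging.}
Let $L$ be very ample on $X$, and let $s$ be a section of $L$ which does not
vanish at the center of $V$. Put $W(n)=s^{-n}H^0(X,L^n)\subset V$. Since $V$
has residue field $k$, the valuation defines a full flag
$W(n)=W_0\supset W_1\supset\cdots$.

Call $i$ good if the minimal value on $W_i$ is the value of some
$f\in W(n-1)$. In that case $f\cdot W(1)\subset W_i$. Hence the ratios of
$W_j$ generate $K$ for all $j\le i$, and the local ring of $X_{W_i}$ at the
center of $V$ contains $W(1)$, and therefore $\Sigma$. The number of good
indices is
$$\dim W(n-1)=n^dL^d/d!+O(n^{d-1}).$$
The forms in $s^{n(d+1)}J(W_0)$ are sections of
$\omega_X\otimes L^{n(d+1)}$. Thus
$\pi(W_0)\le(K_X+(d+1)nL)\cdot(nL)^{d-1}$, and
$$\Phi(W_0)\le(d+2)n^dL^d+O(n^{d-1}).$$
Sum \eqref{drop} over all indices preceding the last good one. For large $n$
we find a good $i$ such that $m+b+\mu\le c$ for $W=W_i$.

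{\it Step 4: the rings.}
For this $W$, the general $f_0,\dots,f_d$ define a finite map
$X_W\to\P^d$. Affine coordinates $t_1,\dots,t_d$ centered at the image of
$x$ generate a reduction of the maximal ideal of $x$. Hence the
henselization of $X_W$ at $x$ is finite of degree $m$ over $A_0$, and
push-forward of cycles to $\Spec A_0$ preserves multiplicities. Let $B$ be
the factor of its normalization which is dominated by $V^h$. Let $\delta$
define the reduced image of the divisors which contribute to $b$ or $\mu$.
Its order is at most $b+\mu$.

Any other divisor $E$ through $x$ is a divisor of $U$ and satisfies
$v_E(\omega)=v_E(J(W))$. The elements of $\Sigma$ are units along $E$. The
differentials of the elements of $W(1)$ generate $\Omega^1$ along $E$, so
$v_E(J(W))=(d+1)v_E(W)$, and the map to $\P^d$ is etale along $E$. Now ii)
follows from normality and from purity of the branch locus.
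\proofend

\noindent{\it Proof of Theorem \ref{LU}.}
We use induction on $d$, the case $d\le1$ being clear. After replacing $K$
by a finite extension inside its henselization $K^h$, we can assume that
$\Sigma\subset V$. Apply Proposition \ref{albanese}, and note that $c<p$. If
$\delta$ is a unit, then $B=A_0$ and we are done. Otherwise, after a linear
change of the $t_i$, we can assume that $\delta$ is a Weierstrass polynomial
in $t_d$ over $k[t_1,\dots,t_{d-1}]^h_{(t)}$. It is reduced of degree less
than $p$, hence separable.

By induction, the restriction of $V$ to $k(t_1,\dots,t_{d-1})$ has a chart
$A_1$, with parameters $s_1,\dots,s_{d-1}$, which contains
$t_1,\dots,t_{d-1}$ and in which the discriminant of $\delta$ is a unit
times a monomial. Let $\bar V$ be the extension of $V^h$ to a separable
closure of $K^h$. The Galois group $\Gamma$ of $K^h$ preserves $v$ and acts
trivially on the residue field.

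The Galois group of $\delta$ over $A_1$ has order prime to $p$. By
Abhyankar's lemma \cite[XIII 5.3]{SGA1}, the roots $a_j\in\bar V$ of
$\delta$ lie in $A_1[s_1^{1/r},\dots,s_{d-1}^{1/r}]$ for some $r$ prime to
$p$. Their differences divide the discriminant, so they are units times
monomials in the $s_i^{1/r}$. Number the roots so that $v(t_d-a_1)$ is
maximal. The $\Gamma$-orbit of $a_1$ has fewer than $p$ elements; let $a$ be
its average. Then $z=t_d-a$ lies in $V^h$, and $v(z)\ge v(t_d-a_1)>0$.

Put $y=(s_1,\dots,s_{d-1},z)$, and choose compatible roots $y^\lambda$ for
$\lambda\in\Z_{(p)}^d$. If $M$ is a finitely generated monoid of exponents
with $v(y^\lambda)\ge0$, let $k[M]^h\subset\bar V$ be the henselization of
$k[M]$ at the center of $\bar V$. Let $\cT$ be the union of these rings. It
contains $A_0$ and the $a_j$. We call an element of $\cT$ a monomial if it
is a unit times some $y^\lambda$. We use two facts.

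\begin{itemize}
\item[(1)] Monomials are totally ordered by divisibility. Hence a non-zero
$g\in\cT$ which is a sum of monomials of value at least $v(g)$ is itself a
monomial.
\item[(2)] Every $M$ can be enlarged, inside the group it generates, so that
$k[M]^h$ is regular and its monomials are units times monomials in a regular
system of parameters. To see this, take the affine toric open containing the
center of $\bar V$ on a toric resolution.
\end{itemize}

The element $t_d-a_1$ is a $k$-linear combination of $z$ and of the
differences $\gamma a_1-a_1$, $\gamma\in\Gamma$, all of which have value at
least $v(t_d-a_1)$. So it is a monomial by (1). The same argument applies to
$t_d-a_j=(t_d-a_1)+(a_1-a_j)$. Thus $\delta$ is a monomial in some regular
$k[M]^h\supset A_0$ as in (2).

The Galois closure of $B/A_0$ has degree prime to $p$. A second application
of Abhyankar's lemma gives $B\subset\cT$. Each $\sigma\in\Sigma$ divides a
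power of $\delta$. After enlarging $M$, we therefore have
$\sigma=y^\lambda u$ with $\lambda\in M$ and $u$ a unit of $k[M]^h$.

Finally, $\Gamma$ acts on the $y^\lambda$ by characters of order prime to
$p$. It fixes $\sigma$ and the residue of $u$, so it fixes $y^\lambda$ and
$u$. The invariants of $k[M]^h$ are $k[M^\Gamma]^h\subset V^h$, where
$M^\Gamma$ is the monoid of exponents of invariant monomials. Applying (2)
to $M^\Gamma$ gives the required chart.
\proofend

\section{Cohomology for the eh-topology}
From now on $k=\F_q$, and {\it we assume $U(d)$}. Let $\Sch^d$ be the
category of separated $k$-schemes of finite type and dimension at most $d$,
and let $\Sm^d$ be the subcategory of smooth ones. A modification is a
proper birational map of integral schemes.

\begin{lemma}\label{cover}
Every integral and proper $X\in\Sch^d$ has a modification $X'\to X$ and an
etale cover $\{U_a\to X'\}$ such that each $U_a\to X$ factors through some
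$S_a\in\Sm^d$.
\end{lemma}

\proof
Let $V$ be a valuation ring of $k(X)$ whose residue field is algebraic over
$k$. Its strict henselization is one of the rings occurring in $U(d)$. Hence
$\Spec V^{sh}\to X$ factors through some $S\in\Sm^d$. The ring $V^{sh}$ is
the colimit of the strict henselizations of the modifications of $X$ at the
centers of $V$. So the factorization already exists on an etale neighborhood
of the center on one modification.

The image of this neighborhood defines an open subset of the
Riemann-Zariski space of $k(X)$ containing $V$. Every valuation specializes
to one with algebraic residue field, so these open subsets cover the space.
By quasi-compactness finitely many suffice, and we let $X'$ dominate the
corresponding modifications.
\proofend

By compactification and induction on the dimension, every scheme in $\Sch^d$
has an eh-cover by schemes in $\Sm^d$. By the comparison lemma
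\cite[III 4.1]{SGA4}, eh-sheaves on $\Sch^d$ are the same as sheaves on
$\Sm^d$ for the induced topology, which is finer than the etale topology.
The functor $\rho^*$ of \cite[\S2]{G}, from etale sheaves on $\Sm^d$ to
eh-sheaves on $\Sch^d$, is therefore a sheafification. In particular it is
exact, and $\rho^*R\rho_*$ is the identity. We define eh-cohomology with
coefficients in $\Z(n)$ or $\Omega^i$ by means of $\rho^*$, as in \cite{G},
and omit $\rho^*$ from the notation.

The next lemma takes the place of \cite[Lemma 2.7]{G}. The principle that a
long composition of maps which vanish on cohomology sheaves is zero is
familiar, for example from \cite{Bhatt}.

\begin{lemma}\label{devissage}
(Devissage Lemma) Let $\cC$ be a bounded below complex of presheaves on
$\Sch^d$ which satisfies etale descent and is acyclic on $\Sm^d$. Consider
the total complexes obtained by applying $\cC$ to abstract blow-up squares
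of proper schemes in $\Sch^d$, and let $X\in\Sch^d$ be proper.

a) If the total complexes are acyclic, then so is $\cC(X)$.

b) If their cohomology groups are finite and vanish above a fixed degree,
then the cohomology groups of $\cC(X)$ are finite and almost all zero.
\end{lemma}

\proof
Let $X$ be integral, and let $f:X'\to X$ be as in Lemma \ref{cover}. If
$T\to X$ is etale, then $T\times_XU_a\to T$ factors through
$T\times_XS_a\in\Sm^d$. Hence $f$ induces the zero map on the etale
cohomology sheaves of $\cC$. So $f^*$ raises by one step the filtration of
the hypercohomology spectral sequence. This filtration has finite length on
$H^i$, bounded independently of the scheme. By iterating, we find for each
$i$ a modification $X''\to X$ such that $H^i\cC(X)\to H^i\cC(X'')$ is zero.

We now use induction on the dimension. The blow-up squares for the reduced
subscheme and for the irreducible components reduce us to integral $X$. The
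other two schemes in the blow-up square of $X''\to X$ have smaller
dimension. Hence the kernel of $H^i\cC(X)\to H^i\cC(X'')$, which is all of
$H^i\cC(X)$, is zero in case a) and finite in case b). In case b), the same
induction gives a bound for the non-vanishing degrees which depends only on
$\dim X$.
\proofend

\section{Motivic, Hodge and crystalline cohomology}
For a complex $\f$ of etale sheaves on $\Sm^d$, let $T(\f)$ be the cone of
$\f\to R\rho_*\rho^*\f$. We say that $\f$ descends if $T(\f)=0$. Since
$\rho^*R\rho_*$ is the identity, the restriction to $\Sm^d$ of any functor
which computes eh-hypercohomology descends.

Let $B^n\subset Z^n\subset\Omega^n$ be the exact and the closed forms, and
let $\nu^n$ be the kernel of the surjection of etale sheaves
$1-C:Z^n\to\Omega^n$, where $C$ is the Cartier operator. We use the
following result.

\begin{theorem}\label{em}
{\rm (Elmanto--Morrow \cite{EM})} For every smooth variety $S$ over a field
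of characteristic $p$, the map
$R\Gamma(S_\et,\Omega^n_{\log})\to R\Gamma(S_\eh,\Omega^n_{\log})$ is a
quasi-isomorphism.
\end{theorem}

There is no restriction on the dimension here, and $\Omega^n_{\log}=\nu^n$
on smooth schemes. It follows that for every smooth $Y/\F_p$ the complex
$$\f_Y:\ S\mapsto R\Gamma((S\times_{\F_p}Y)_\et,\nu^n)$$
descends. Indeed, it is the restriction of
$X\mapsto R\Gamma((X\times Y)_\eh,\Omega^n_{\log})$.

\medskip
\noindent{\it Proof of Theorem \ref{descent}.}
{\it Step 1: $B^n$ descends.}
The complex $Z^n[-n]$ is the homotopy fiber product of $\Omega^{\ge n}$ and
$\tau_{\le n}\Omega^\cdot$ over $\Omega^\cdot$. Hence $\nu^n[-n]$ is the
fiber of the map
\begin{equation}\label{zip}
\Omega^{\ge n}\times^h_{\Omega^\cdot}\tau_{\le n}\Omega^\cdot
\longrightarrow\Omega^n[-n].
\end{equation}
This map is the difference of the projections to the $n$th graded pieces of
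the Hodge and of the conjugate filtration, identified by the Cartier
isomorphism.

Let $E/\F_p$ be a supersingular elliptic curve. The K\"unneth isomorphism
for $S\times E$ respects both filtrations and the Cartier isomorphism, and
the origin of $E$ splits off $H^0_{DR}(E)$ and $H^2_{DR}(E)$. So, up to a
shift, $\f_E$ has a direct summand $\cal G$ which is the fiber of
\eqref{zip} formed with $\Omega^\cdot\otimes H^1_{DR}(E)$ in place of
$\Omega^\cdot$.

Because $E$ is supersingular, the two filtrations define the same line in
$H^1_{DR}(E)$. Thus there is a basis $\omega,\eta$ in which $\omega$ has
Hodge degree $1$ and conjugate degree $0$, and $\eta$ has Hodge degree $0$
and conjugate degree $1$. The source of \eqref{zip} becomes
$$\big(\Omega^{\ge n-1}\times^h_{\Omega^\cdot}\tau_{\le n}\Omega^\cdot\big)
\oplus
\big(\Omega^{\ge n}\times^h_{\Omega^\cdot}\tau_{\le n-1}\Omega^\cdot\big)
\cong[\Omega^{n-1}\to Z^n]\oplus B^n[-n],$$
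and the target becomes $\Omega^{n-1}[1-n]\oplus\Omega^n[-n]$. On the first
summand the map is, up to non-zero scalars, the identity on $\Omega^{n-1}$
and $C$ on $Z^n$. It is surjective with kernel $B^n[-n]$. We obtain a
distinguished triangle
$$B^n[-n]\to{\cal G}\to B^n[-n].$$
As $\cal G$ descends, $T(B^n)\cong T(B^n)[1]$. But $T(B^n)$ is bounded
below, so it vanishes.

{\it Step 2: $\Omega^n$ descends.}
On affine $S$, the complex $\f_{\A^1}$ is
$1-C:Z^n_{S[t]}\to\Omega^n_{S[t]}$. Give $t$ and $dt$ degree one. The forms
of degrees $1,p,p^2,\dots$ span a direct summand. On it $C$ lowers the
degree, so $1-C$ is injective, and its cokernel $\cal Q$ descends. The
filtration by degree on $\cal Q$ has as graded pieces the homogeneous parts
of $\Omega^n_{S[t]}/Z^n_{S[t]}$.

A form $t^m(\alpha+\frac{dt}t\wedge\beta)$ is closed if and only if
$d\alpha=0$ and $m\alpha=d\beta$. Hence the graded piece is $\Omega^n$ for
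$m=1$, and $B^{n+1}\oplus B^n$ for $m=p,p^2,\dots$. Cohomology commutes with
filtered colimits, so ${\cal Q}/\Omega^n$ descends by Step 1. Therefore
$\Omega^n$ descends.

{\it Step 3: $\Z(n)$ descends.}
For $p\nmid m$, the complex $\Z/m(n)\cong\mu_m^{\otimes n}$ descends by
\cite[Thm. 3.6]{G}, which does not use $R(d)$. The complex
$\Z/p(n)\cong\nu^n[-n]$ \cite{GL} descends by Theorem \ref{em}. Finally,
$\Q(n)$ descends because rational motivic cohomology extends to all schemes
of finite type as a theory with h-descent \cite[\S14.3, \S16.1]{CD}.
\proofend

In particular, the arithmetic cohomology of a smooth and projective
$Y\in\Sm^d$ is its Weil-etale cohomology. So Theorem \ref{main} c) follows
from b) and \cite[Thm. 8.4]{Gweil}.

\medskip
\noindent{\it Proof of Theorem \ref{main} a).}
We can assume that $X$ is proper. Let $\cC(X)$ be the cone of
$R\Gamma(X,\Omega^i_{X/k})\to R\Gamma(X_\eh,\Omega^i)$, where the source is
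the cohomology of K\"ahler differentials. By Theorem \ref{descent}, $\cC$ is
acyclic on $\Sm^d$. The target sends blow-up squares to acyclic total
complexes. The source has finite cohomology, in degrees at most $d$, on
proper schemes. Lemma \ref{devissage} b) now gives the statement for
$\Omega^i$.

The exact sequences
$$0\to B^i\to Z^i\stackrel{C}{\longrightarrow}\Omega^i\to0,\qquad
0\to Z^i\to\Omega^i\to B^{i+1}\to0$$
give it for $B^i$ and $Z^i$ by induction on $i$. It follows for $\nu^n$, and
hence for $\Z/p^r(n)$. For $m$ prime to $p$, the groups are etale cohomology
groups with compact support.
\proofend

\subsection{Crystalline cohomology}
Let $n\ge0$, and let $u:\cN^{\ge n}\to W\Omega^\cdot$ be the inclusion of
the $n$th step of the Nygaard filtration of the de Rham-Witt complex on
$\Sm^d$. Let $f:\cN^{\ge n}\to W\Omega^\cdot$ be the Frobenius divided by
$p^n$. By \cite[\S8.1]{BMS} and \cite{GL}, we have
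$\cN^{\ge i}/\cN^{\ge i+1}\cong\tau_{\le i}\Omega^\cdot$, and $\Z/p^r(n)$ is
the fiber of $(u-f)\otimes^L\Z/p^r$. For $X\in\Sch^d$ and any prime $l$ put
\begin{align*}
\cW(X)&=R\lim_rR\Gamma(X_\eh,W\Omega^\cdot\otimes^L\Z/p^r),\\
\cN(X)&=R\lim_rR\Gamma(X_\eh,\cN^{\ge n}\otimes^L\Z/p^r),\\
\hat C_l(X)&=R\lim_rR\Gamma(X_\eh,\Z/l^r(n)).
\end{align*}
A subscript $c$ denotes the version with compact support. There is a
distinguished triangle
\begin{equation}\label{syn}
\hat C_p(X)\to\cN(X)\stackrel{u-f}{\longrightarrow}\cW(X).
\end{equation}
For a complex with finite total cohomology, $\chi$ denotes the alternating
product of the orders of its cohomology groups.

\begin{proposition}\label{crys}
Let $X\in\Sch^d$.

a) The complexes $\cW_c(X)$, $\cN_c(X)$ and $\hat C_{l,c}(X)$ are perfect
over $\Z_p$, respectively $\Z_l$. The cone of $u:\cN_c(X)\to\cW_c(X)$ has
finite total cohomology, and $\chi(\cone u)=q^{\chi(n)}$.

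b) The complex $\cW_c(X)\otimes\Q$ computes rigid cohomology with compact
support, compatibly with Frobenius.
\end{proposition}

\proof
We can assume that $X$ is proper.

a) The complexes are derived complete. Their reductions modulo $p$,
respectively $l$, have finite total cohomology by Theorem \ref{main} a), so
they are perfect. By the Cartier isomorphism, $W\Omega^\cdot/\cN^{\ge n}$
has a finite filtration whose graded pieces are the $\Omega^i[-i]$ with
$i<n$, each occurring $n-i$ times. This gives the formula.

b) Convergent cohomology is defined on all of $\Sch^d$ and satisfies etale
descent. It agrees with rational crystalline cohomology on smooth schemes,
and with rigid cohomology on proper schemes \cite{Ber,CT}. By Theorem
\ref{descent}, the restriction of $\cW\otimes\Q$ to $\Sm^d$ is rational
crystalline cohomology as well. As $\cW\otimes\Q$ satisfies eh-descent, it
is the eh-sheafification of convergent cohomology.

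Let $\cC$ be the cone of the sheafification map. It is acyclic on $\Sm^d$.
Rigid cohomology of proper schemes sends blow-up squares to acyclic total
complexes, by the localization sequence for compact supports. So Lemma
\ref{devissage} a) applies.
\proofend

For $n<0$ we put $\cN=\cW$ and $u=1$, and let $f$ be $p^{-n}$ times the
Frobenius. Then $u-f$ is invertible, $\hat C_p=0$ and $\chi(n)=0$. Thus
\eqref{syn} and the proposition remain true.

\section{Finite generation}
Write $C_c(X)=R\Gamma_c(X_\ar,\Z(n))$. We recall from \cite[Thm. 5.2]{G},
which does not use $R(d)$, that $C_c(X)\otimes^L\Z/m$ is
$R\Gamma_c(X_\eh,\Z/m(n))$, that
\begin{equation}\label{rational}
H^i(C_c(X))\otimes\Q\cong H^i_c(X_\eh,\Q(n))\oplus H^{i-1}_c(X_\eh,\Q(n)),
\end{equation}
and that cup product with $e$ is exact on the groups \eqref{rational}.

\begin{theorem}\label{fg}
Assume $L(Y,n)$ for all smooth and projective $Y\in\Sm^d$. Then for every
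$X\in\Sch^d$ the complex $C_c(X)$ is perfect over $\Z$, and
$C_c(X)\otimes\Z_l\cong\hat C_{l,c}(X)$ for every prime $l$, including
$l=p$.
\end{theorem}

\proof
We first prove two statements by induction on $\dim X$.
\begin{itemize}
\item[i)] There is an $N\ge1$ such that $C_c(X)[1/N]$ is perfect over
$\Z[1/N]$.
\item[ii)] For every $l$, the map
$C_c(X)\otimes\Q_l\to\hat C_{l,c}(X)\otimes\Q$ is a quasi-isomorphism.
\end{itemize}
Both hold for smooth and projective schemes. Indeed, their cohomology groups
are finitely generated by hypothesis, and almost all vanish because this is
so with finite coefficients. If i) and ii) hold for two of the three terms
of a localization sequence, they hold for the third. It therefore suffices
to treat one dense open subscheme $U$ of each integral and projective $X$.

By de Jong \cite{dJ}, there is an alteration $Y\to X$, with $Y$ smooth and
projective, and a finite group $G$ acting faithfully on $Y$ over $X$, such
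that $k(Y)^G/k(X)$ is purely inseparable. Choose $U$ so small that $G$ acts
freely on $Y_U$ and $Y_U/G\to U$ is a finite universal homeomorphism. By
induction, i) and ii) hold for $Y_U$.

The cohomology with compact support of $U$ is the $G$-invariant part of that
of $Y_U$ in each of the following theories:
\begin{itemize}
\item etale cohomology with finite coefficients of order prime to $p|G|$, or
with coefficients in $\Q_l(n)$ for $l\ne p$;
\item rational motivic cohomology, by h-descent \cite[\S3.3, \S14.3]{CD};
\item rigid cohomology, by descent for proper hypercoverings \cite{Ts}.
\end{itemize}
By the first two and \eqref{rational}, the same is true for
$C_c[1/(p|G|)]$. This gives i) for $U$. By \eqref{syn} and Proposition
\ref{crys} b), it is also true for $\hat C_{l,c}\otimes\Q$, for every $l$.
Taking $G$-invariants in ii) for $Y_U$ gives ii) for $U$.

The map $C_c(X)\otimes\Z_l\to\hat C_{l,c}(X)$ is a quasi-isomorphism modulo
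$l$, and by ii) also after inverting $l$. So it is a quasi-isomorphism, and
$C_c(X)\otimes\Z_l$ is perfect by Proposition \ref{crys} a). The ring
$\Z[1/N]\times\prod_{l|N}\Z_l$ is faithfully flat over $\Z$. Together with
i), this shows that the total cohomology of $C_c(X)$ is finitely generated.
\proofend

\section{Values of zeta-functions}
The following computation is standard; compare \cite{Milne,MR}.

\begin{lemma}\label{det}
Let $u,f:\cN\to\cW$ be maps of perfect complexes over $\Z_l$ such that
$u\otimes\Q$ is invertible. Let $C$ be the fiber of $u-f$, put
$H^i=H^i(\cW)\otimes\Q$, and let $\phi=fu^{-1}$. Let $e$ be a differential
of degree one on $H^*(C)$. Assume that $e\otimes\Q$ is exact and, up to
units of $\Z_l$, is the composition
$$H^i(C)\otimes\Q\to(H^i)^\phi\to(H^i)_\phi\to H^{i+1}(C)\otimes\Q.$$
Then $\phi$ is semi-simple at the eigenvalue $1$, and up to a unit of $\Z_l$,
$$\chi(H^*(C),e)\cdot\chi(\cone u)=
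\prod_i\det\big(1-\phi\mid H^i/(H^i)^\phi\big)^{(-1)^{i+1}}.$$
\end{lemma}

\proof
There are exact sequences
\begin{equation}\label{ses}
0\to(H^{i-1})_\phi\to H^i(C)\otimes\Q\to(H^i)^\phi\to0.
\end{equation}
So $e\otimes\Q$ is exact if and only if all maps $(H^i)^\phi\to(H^i)_\phi$
are bijective. This is the semi-simplicity.

The line $\det C=\det\cN\otimes(\det\cW)^{-1}$ has two trivializations over
$\Q_l$, one given by $e$ and one given by $u$. They send the lattice
$\det C$ to $\chi(H^*(C),e)^{-1}\Z_l$ and to $\chi(\cone u)\Z_l$,
respectively. To compare them, decompose $H^*$ into the kernel and the image
of $1-\phi$. On the kernel they agree up to a unit. On the image, the first
is the trivialization given by the isomorphism $u-f=(1-\phi)u$. It therefore
differs from the second by $\prod_i\det(1-\phi)^{(-1)^i}$. This gives the
formula.
\proofend

\noindent{\it Proof of Theorem \ref{main} b).}
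In view of Theorem \ref{fg}, only $Z(X,n)$ remains. Assume first that $q=p$.
We apply Lemma \ref{det} to $C=C_c(X)\otimes\Z_l$ for every prime $l$.

For $l\ne p$, let $\cN=\cW$ be the $l$-adic cohomology with compact support
of $X\times\bar\F_p$, twisted by $n$. Let $u=1$, and let $f$ be the
geometric Frobenius. For $l=p$, we use \eqref{syn} with compact support. In
both cases the description of $C$ as a fiber is compatible with cup product
by the weight zero cohomology of $\Spec\F_p$. The latter is the fiber of
$0:\Z_l\to\Z_l$, and $e$ generates its first cohomology group. Hence $e$ has
the form required in the lemma. It is rationally exact, as recalled above.

By the trace formula of Grothendieck for $l\ne p$, and by Proposition
\ref{crys} b) and the trace formula for rigid cohomology \cite{ELS} for
$l=p$,
$$\zeta(X,s)=\prod_i\det\big(1-p^{n-s}\phi\mid H^i\big)^{(-1)^{i+1}}.$$
Put $k_i=\dim(H^i)^\phi$. Semi-simplicity gives $\rho_n=-\sum_i(-1)^ik_i$,
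and \eqref{ses} gives $\rk H^i_c(X_\ar,\Z(n))=k_i+k_{i-1}$. The two
statements on ranks follow.

The limit of $\zeta(X,s)(1-p^{n-s})^{-\rho_n}$ for $s\to n$ is a non-zero
rational number, equal to the product of determinants in Lemma \ref{det}. By
the lemma and Proposition \ref{crys} a), it has the same valuation at every
prime as $\chi(H^*_c(X_\ar,\Z(n)),e)\cdot p^{\chi(n)}$. This proves
\eqref{value}.

If $q=p^a$, regard $X$ as a scheme over $\F_p$. This changes neither
$\zeta(X,s)$ nor the number $q^{\chi(n)}$. By Shapiro's lemma it does not
change arithmetic cohomology, but it replaces $e$ by $\pm ae$. As $e$ has
rank $k_i$ in degree $i$, we have $\chi(H^*,ae)=a^{\rho_n}\chi(H^*,e)$. On
the other hand, $1-q^{n-s}\sim a(1-p^{n-s})$. So the formulas over $\F_p$
and over $\F_q$ are equivalent.
\proofend

\section{Examples}

\noindent{\bf Example 1.}
Condition $U(3)$ holds in every characteristic by Cossart and Piltant
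\cite{CP}. In the next two dimensions, Theorem \ref{main} applies to all
fourfolds if $p>144$, and to all fivefolds if $p>840$. No assumption is made
on the singularities or on the boundary.

\medskip
\noindent{\bf Example 2.}
For $n\le0$, Conjecture $L(Y,n)$ is known for smooth and projective $Y$
\cite[Prop. 9.2]{Gweil}. Hence $L(X,n)$ and $Z(X,n)$ hold unconditionally
for $n\le0$, $\dim X\le d$ and $p>(d+2)\,d!$.

\medskip
\rem
The size of $p$ is used only in the proof of Theorem \ref{LU}, to make two
covers tame and to average roots. Sections 3 to 6 are valid in every
characteristic in which $U(d)$ holds. In particular, Zariski's local
uniformization conjecture would give Theorem \ref{main} for all $p$ and $d$,
without any patching of local models.

\end{document}
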